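\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\normal}{\mathsf N}
\newcommand{\tp}{\mathsf T}
\newcommand{\hess}{\mathrm D^2}
\newcommand{\F}{\mathrm F}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title{Consensus Based Sampling with Adaptive Temperature:\\ Geometric Convergence and the Critical Ensemble Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
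\maketitle

\begin{abstract}
We analyze consensus based sampling as an optimization method, in the form in which it is implemented: the ensemble is finite, and the inverse temperature is chosen at each iteration so that the effective sample size is a fraction $\eta$ of the ensemble size. We prove three results.
(i) For a class of non-convex functions on $\R^d$ that contains all affine images of the Rastrigin and Griewank functions, a sufficiently wide ensemble of $d^{3/2+o(1)}$ particles locates the global minimizer to accuracy $\varepsilon$ in $\mathcal O(\sqrt d\log(1/\varepsilon))$ iterations, with high probability.
(ii) For every strongly convex function with bounded continuous Hessian and every Gaussian initialization, a sufficiently large ensemble converges geometrically and learns the Hessian at the minimizer. The covariance eventually contracts by a factor close to $1-\sqrt{1-\eta^{2/d}}$ per iteration, whatever the function.
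(iii) The exponents $3/2$ and $1/2$ are optimal in the following sense. For every objective function, the covariance of an ensemble with $d^{3/2-c}$ particles degenerates exponentially fast, and an ensemble above the threshold needs of the order of $\sqrt d$ iterations to halve its size.
\end{abstract}

{\bf Keywords.} stochastic interacting particle systems, global optimization, effective sample size

\section{Introduction}

\subsection{Background}
We consider the problem of finding the global minimizer $\theta_*$ of a function $f:\R^d\to\R$ that is available only through point evaluations. A typical example is maximum a posteriori estimation for an inverse problem with a black-box forward model. Consensus based sampling (CBS) was introduced by Carrillo, Hoffmann, Stuart and Vaes \cite{CHSV} as a derivative-free and affine invariant method for this problem and for the associated sampling problem. In optimization mode and with memory parameter $\alpha=0$, the choice that performs best in \cite{CHSV}, an iteration draws $J$ particles from a Gaussian and weights them by $e^{-\beta f}$. The weighted mean and covariance define the next Gaussian.

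The convergence theory in \cite{CHSV} concerns the limit $J=\infty$ with fixed $\beta$. The rates are algebraic, and convergence of the mean is established when $f$ is quadratic, or when $f$ is convex and $d=1$. The best numerical results in that paper come from a different algorithm, in which $\beta$ is recomputed at every iteration from the effective sample size. In one of the tests, this reduces the number of iterations from between 511 and 1767 to 31. The adaptive algorithm also finds the global minimizer of the Rastrigin function in dimension ten, but only if $J$ is large enough.

These observations raise three questions. How fast does the adaptive algorithm converge? How many particles does it need? Why does it avoid local minima? The first two are posed as open problems in \cite{CHSV}. They cannot be answered by a mean field limit over a fixed time horizon, because the number of iterations grows with the dimension and the accuracy, the inverse temperature diverges, and sampling errors must be compared with a covariance that tends to zero.

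\subsection{Literature Review}
Well-posedness and mean field limits for CBS, at fixed temperature and on bounded time intervals, are obtained in \cite{GHV,KWZ}. We know of no convergence rate for the adaptive algorithm, even for quadratic $f$.

Consensus based optimization \cite{PTTM} does not adapt a covariance matrix and is better understood. Global convergence for non-convex functions is studied in \cite{CCTT,FKR}, and the long-time behavior of finite ensembles in \cite{GHKV,BDP}. Related schemes with a prescribed sampling covariance are analyzed in \cite{FHKM,FB,ACFG}. The global guarantees for consensus based optimization generally rest on the Laplace principle, which requires particles in a small neighborhood of $\theta_*$. In the worst case this leads to ensembles of size exponential in $d$; see \cite[Remark 2.18]{BFMR}, which also points to special classes of functions for which this can be avoided.

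Refitting a Gaussian to weighted samples is also the basis of the cross-entropy method \cite{Rub}, of model reference adaptive search \cite{HFM} and of the evolution strategy CMA-ES \cite{HO}. Linear convergence of CMA-ES on ellipsoidal functions is proved in \cite{Gis1}; see \cite{Gis2} for convergence of evolution strategies to local minima. For a related scheme with full covariance adaptation, \cite{KA} proves convergence on quadratic functions under the hypothesis that the condition number of the covariance is bounded at sufficiently frequent iterations. For CBS, we determine the ensemble size at which such a bound starts to hold. Population sizes for isotropic evolution strategies on the Rastrigin function are studied through an approximate model in \cite{SB}, and Gaussian smoothing with a prescribed schedule is analyzed in \cite{HLS}.

Choosing temperatures from the effective sample size is standard in sequential Monte Carlo \cite{JSDT}. That annealing requires of the order of $\sqrt d$ temperatures is known there, and in convex optimization \cite{CCK,KV}.

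\subsection{Our Contributions}
We study the adaptive algorithm of \cite{CHSV} with $\alpha=0$, without modifying it, for any dimension and any effective sample size fraction $\eta\in(0,1)$. We show the following:
\begin{itemize}
\item for a class of non-convex and non-separable functions, which may have exponentially many local minima, the algorithm converges geometrically to the exact global minimizer. It uses $d^{2+o(1)}$ evaluations of $f$ per digit of accuracy, and the conditioning of the problem enters only through its logarithm (Theorem~\ref{thm:rugged});
\item under the convexity assumptions of \cite{CHSV}, the algorithm converges geometrically from every Gaussian initialization, and we identify the asymptotic rate, which does not depend on $f$ (Theorem~\ref{thm:convex});
\item for every $f$, and every rule for choosing weights with the prescribed effective sample size, about $d^{3/2}$ particles are necessary to prevent degeneracy of the ensemble, and the speed $d^{-1/2}$ cannot then be improved (Theorem~\ref{thm:lower}).
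\end{itemize}
The convergence results hold with high probability over a number of iterations that is specified in advance, and the required ensemble size grows more slowly than any power of this number.

In Section~\ref{sec:method} we present the method and explain the exponents informally. Section~\ref{sec:results} contains the results and a discussion of their scope. They are proved in Section~\ref{sec:proofs}, using auxiliary inequalities collected in Appendix~\ref{sec:aux}.

\section{Presentation of the Method}\label{sec:method}
Fix $\eta\in(0,1)$, an ensemble size $J$, a vector $m_0\in\R^d$ and a positive definite matrix $C_0$. Given $(m_n,C_n)$, the particles and their weights are
\begin{equation}\label{eq:particles}
\theta_n^{(j)}=m_n+C_n^{1/2}\xi_n^{(j)},\qquad
w_j=\frac{e^{-\beta_nf(\theta_n^{(j)})}}{\sum_{i=1}^Je^{-\beta_nf(\theta_n^{(i)})}},\qquad j=1,\dots,J,
\end{equation}
where the $\xi_n^{(j)}$ are independent $\normal(0,I)$ random variables and $\beta_n>0$ solves
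\begin{equation}\label{eq:ess}
\Bigl(\sum_{j=1}^Jw_j^2\Bigr)^{-1}=\eta J.
\end{equation}
The left-hand side is strictly decreasing in $\beta_n$ unless all the function values coincide. If \eqref{eq:ess} does not have a unique solution, we set $\beta_n=0$. The update is
\begin{equation}\label{eq:update}
m_{n+1}=\sum_{j=1}^Jw_j\theta_n^{(j)},\qquad
C_{n+1}=\sum_{j=1}^Jw_j\bigl(\theta_n^{(j)}-m_{n+1}\bigr)\bigl(\theta_n^{(j)}-m_{n+1}\bigr)^\tp.
\end{equation}
The law of this process is equivariant under invertible affine changes of variables \cite{CHSV}. We may therefore analyze it in coordinates adapted to $f$, which the algorithm does not need to know.

\subsection{Notation}
We write $|v|_A^2=v^\tp A^{-1}v$, and we denote by $\|\cdot\|$ and $\|\cdot\|_\F$ the operator and Frobenius norms. The condition number $\cond(C)$ is infinite if $C$ is singular. For a random matrix or vector, $\|X\|_{L^q}=(\E\|X\|^q)^{1/q}$. Given a state $(m,C)$, we let $\mu_\beta$ be the probability measure proportional to $e^{-\beta f}\,\normal(m,C)$, with mean $m_\beta$ and covariance $C_\beta$. We use the natural parameters $P=C^{-1}$ and $y=C^{-1}m$, and define $H_\beta$ and $e_\beta$ by
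\begin{equation}\label{eq:He}
P_\beta:=C_\beta^{-1}=P+\beta H_\beta,\qquad y_\beta:=C_\beta^{-1}m_\beta=y+\beta e_\beta.
\end{equation}

\subsection{Motivation}\label{sec:motivation}
Suppose that $f(\theta)=\frac12\theta^\tp H\theta$. Then $H_\beta=H$ and $e_\beta=0$, so in the mean field limit $P$ accumulates the inverse temperatures and $y$ is conserved, as observed in \cite{CHSV}. If $m=0$ and $P=tH$, the mean field version of \eqref{eq:ess} for $\beta=bt$ reads $(1+2b)^{d/2}(1+b)^{-d}=\eta$. Its solution $b_d$ satisfies
\begin{equation}\label{eq:bd}
\frac1{1+b_d}=1-\sqrt{1-\eta^{2/d}},\qquad b_d\sim\sqrt{\frac{2\log(1/\eta)}d}\quad\text{as }d\to\infty.
\end{equation}
Thus $P$ grows geometrically, and selection needs about $\sqrt d$ iterations to have an effect of order one in every direction.

The following heuristic, which the proofs make precise, explains the ensemble size. Each iteration perturbs the covariance by a relative error of size $\sqrt{d/J}$. To first order these errors are centered, so over $\sqrt d$ iterations they add up to $(d^{3/2}/J)^{1/2}$. Selection prevails over sampling noise when $J\gg d^{3/2}$.

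\section{Analysis Beyond the Gaussian Setting}\label{sec:results}
Our convergence results use one of the two assumptions below. Each is required to hold in \emph{some} affine coordinate system, and norms and condition numbers refer to that system. In both, $\kappa\ge1$.

\begin{assumption}[Rugged potential]\label{ass:rugged}
It holds that $f(\theta)=f(\theta_*)+\frac12|\theta-\theta_*|^2+p(\theta-\theta_*)$, where $p\in C^2(\R^d)$ is even and nonnegative, $p(0)=0$ and $\|\hess p\|\le\kappa$. Moreover, for every $\beta>0$, every $a\in\R^d$ and every centered Gaussian vector $X$,
\begin{equation}\label{eq:anderson}
\E\,e^{-\beta p(a+X)}\le\E\,e^{-\beta p(X)}.
\end{equation}
\end{assumption}

\begin{assumption}[Convex potential]\label{ass:convex}
The function $f$ belongs to $C^2(\R^d)$ and $I\preccurlyeq\hess f\preccurlyeq\kappa I$.
\end{assumption}

Inequality \eqref{eq:anderson} holds if $p$ is even with convex sublevel sets, by Anderson's theorem \cite{And}. It also holds for the oscillatory functions
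\begin{equation}\label{eq:levy}
p(\theta)=\int\bigl(1-\cos(z\cdot\theta)\bigr)\,\nu(dz),\qquad \int zz^\tp\,\nu(dz)\preccurlyeq\kappa I,
\end{equation}
where $\nu$ is any nonnegative measure on $\R^d$. Indeed, $e^{-\beta p}$ is then the characteristic function of a symmetric random vector $Y$ \cite{Sch}. For $X\sim\normal(0,C)$, the left-hand side of \eqref{eq:anderson} equals $\E[\cos(Y\cdot a)e^{-Y^\tp CY/2}]$, which is largest at $a=0$. After rescaling, the Rastrigin and Griewank functions
\[
\sum_{i=1}^d\bigl(\theta_i^2+10-10\cos(2\pi\theta_i)\bigr),\qquad
\frac{|\theta|^2}{4000}+1-\prod_{i=1}^d\cos\frac{\theta_i}{\sqrt i}
\]
satisfy Assumption~\ref{ass:rugged} with $p$ of the form \eqref{eq:levy}, and with $\kappa=20\pi^2$ and $\kappa=2000$ respectively, in every dimension.

In the statements below, $K$ is a sufficiently large constant that depends only on $\kappa$ and $\eta$. We fix a horizon $N\ge1$ and a failure probability $\delta\in(0,\frac12)$, and set
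\[
\ell=\log(JN/\delta),\qquad\chi_0=\cond(C_0).
\]

\subsection{Non-Convex Objective Functions}
\begin{theorem}[Global convergence]\label{thm:rugged}
Suppose that Assumption~\ref{ass:rugged} holds, that $|m_0-\theta_*|_{C_0}\le1/K$, and that
\begin{equation}\label{eq:J}
J\ge d^{3/2}\,\log^2(e\chi_0)\,e^{K\sqrt\ell}.
\end{equation}
Then, with probability at least $1-\delta$, it holds for all $n\le N$ that
\[
|m_n-\theta_*|_{C_n}\le1,\qquad
\|C_n\|\le Ke^{-n/(K\sqrt d)}\|C_0\|,\qquad
\cond(C_n)\le K\bigl(1+e^{-n/(K\sqrt d)}\chi_0\bigr).
\]
In particular, $f(m_n)-f(\theta_*)\le Ke^{-n/(K\sqrt d)}\|C_0\|$.
\end{theorem}

\begin{remark}
For $A\ge1$, the condition $J\ge Ae^{K\sqrt\ell}$ holds whenever $J\ge A\exp\bigl(K'\sqrt{\log(AN/\delta)}\bigr)$, with $K'$ depending only on $K$. The last factor in \eqref{eq:J} is therefore subpolynomial in $d$, $N$ and $1/\delta$.
\end{remark}

The condition on $m_0$ is met by taking the initial ensemble wide enough. This requires only an upper bound on $|\theta_*|$, and the cost is logarithmic in that bound. No particle needs to start in the basin of attraction of $\theta_*$. Applying the theorem in the coordinates $B(\theta-\theta_*)$, suitably rescaled, gives the following.

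\begin{corollary}
Let $f(\theta)=F(B(\theta-\theta_*))$, where $F$ is the Rastrigin or the Griewank function and $B$ is invertible. Let $m_0=0$ and $C_0=\sigma^2I$ with $\sigma\ge K|\theta_*|$, and let
\[
N=\bigl\lceil K\sqrt d\,\log\bigl(2+\sigma^2\|B\|^2/\varepsilon\bigr)\bigr\rceil.
\]
If \eqref{eq:J} holds with $\chi_0=\cond(B)^2$, then $f(m_N)\le\varepsilon$ with probability at least $1-\delta$. Here $K$ depends only on $\eta$.
\end{corollary}

\subsection{Convex Objective Functions}
The next result requires no symmetry and no condition on the initialization. We write $H_*=\hess f(\theta_*)$ and $t_n=\beta_0+\dots+\beta_{n-1}$.

\begin{theorem}[Universal asymptotic rate]\label{thm:convex}
Suppose that Assumption~\ref{ass:convex} holds. Let $0<\tau\le1/K$, let $\rho\in(0,\infty]$ be such that $\|\hess f(\theta)-H_*\|\le\tau$ for $|\theta-\theta_*|\le\rho$, and set
\[
\Theta=\frac1\tau\max\Bigl\{\chi_0,\ \frac{|m_0-\theta_*|_{C_0}^2}d,\ \frac{d\|C_0\|}{\rho^2}\Bigr\}.
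\]
If $J\ge\Theta^Kd^{3/2}e^{K\sqrt\ell}$, then, with probability at least $1-\delta$, it holds for all $\Theta^K\sqrt d\le n<N$ that
\[
\bigl\|(t_nC_n)^{-1}-H_*\bigr\|\le K\tau,\qquad
|m_n-\theta_*|_{C_n}\le K\tau\sqrt d,\qquad
\Bigl|\frac{t_{n+1}}{t_n}-(1+b_d)\Bigr|\le K\tau b_d.
\]
\end{theorem}

Thus $C_n\approx(t_nH_*)^{-1}$ and $f(m_n)-f(\theta_*)\le K\tau^2d/t_n$, where $t_n$ grows geometrically at a rate that can be made arbitrarily close to the one in \eqref{eq:bd}. For $\eta=\frac12$, the contraction factor in \eqref{eq:bd} is about $0.29$ when $d=2$ and $0.64$ when $d=10$.

\subsection{Lower Bounds}
The last result makes no assumption on $f$, and its constant $K$ depends only on $\eta$.

\begin{theorem}[Critical ensemble size]\label{thm:lower}
Let $d\ge2$, $J\ge K$ and $n\ge1$. Let the weights in \eqref{eq:update} be chosen by any measurable rule such that $w_j\ge0$, $\sum_jw_j=1$ and $\sum_jw_j^2\le1/(\eta J)$.
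\begin{itemize}
\item[(i)] With $k=\min\{d,\lfloor(J/\log J)^{2/3}\rfloor\}$, it holds with probability at least $1-\delta$ that
\[
\|C_n\|\ge(\det C_0)^{1/d}\exp\Bigl(-\frac{Kn}{\delta\sqrt k}\Bigr).
\]
\item[(ii)] If $J\le(\delta d)^{3/2}/(K\sqrt{\log d})$, then it holds with probability at least $1-\delta$ that
\[
\cond(C_n)\ge\exp\Bigl(\frac{nd}{4J}\Bigr).
\]
\end{itemize}
\end{theorem}

Table~\ref{tab:summary} compares the two regimes.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Ensemble size & $\cond(C_n)$ & $\|C_n\|/\|C_0\|$\\ \hline
$J=d^{3/2-c}$ & $\ge\exp\bigl(\frac14d^{\,c}\,n/\sqrt d\bigr)$ & \\ \hline
$J=d^{3/2+c}$ & $\le K$ & between $e^{-Kn/\sqrt d}$ and $Ke^{-n/(K\sqrt d)}$\\ \hline
\end{tabular}
\caption{Bounds that hold with probability at least $0.9$ in the setting of Theorem~\ref{thm:rugged}, for $\chi_0=1$, fixed $c\in(0,\frac12)$, large $d$, and $n$ at most polynomial in $d$.}
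\label{tab:summary}
\end{table}

\subsection{Discussion}
The results have the following limitations.
\begin{itemize}
\item They concern $\alpha=0$, for which the particles are conditionally independent. The constants are not explicit and may be very large, so the theorems identify scalings rather than practical ensemble sizes.
\item Assumption~\ref{ass:rugged} requires symmetry about the minimizer and quadratic growth. It does not cover the Ackley function, the other benchmark in \cite{CHSV}.
\item We do not claim convergence as $n\to\infty$ with $J$ fixed.
\item Theorem~\ref{thm:lower} shows that a small ensemble loses directions of exploration exponentially fast. It does not give a lower bound on the error $|m_n-\theta_*|$.
\end{itemize}

\section{Proof of the Main Results}\label{sec:proofs}
Until Subsection~\ref{sec:prooflower}, one of the two assumptions is in force, $\theta_*=0$ and $f(0)=0$. In particular $f\ge0$, $\nabla f(0)=0$ and $\|\hess f\|\le\kappa+1$. We fix a radius $r>0$, with $r\le1/(48\kappa)$ under Assumption~\ref{ass:rugged}, and call a state $(m,C)$ \emph{admissible} if $C$ is positive definite and $|m|_C\le r$.

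The letter $K$ denotes constants that depend only on $\kappa$ and $\eta$, and not on $r$. The letter $W$ denotes quantities of the form $e^{K\sqrt\ell}$. Both may change from line to line, and those appearing in hypotheses are chosen last.

\subsection{Bounds on the Weighted Moments}
Write $f=\frac12\theta^\tp A\theta+p$ for some $A\succcurlyeq0$, and let $\bar P=P+\beta A$ and $\bar C=\bar P^{-1}$. The potential $V=-\log\mu_\beta$ has gradient $\bar P\theta-y+\beta\nabla p$. Integration by parts under $\mu_\beta$ gives $\E\nabla V=0$, $\Cov(\nabla V,\theta)=I$ and $\Cov(\nabla V,\nabla p)=\E\,\hess p$. These identities yield
\begin{equation}\label{eq:ibp}
\bar Pm_\beta=y-\beta\,\E_{\mu_\beta}\nabla p,\qquad
C_\beta=\bar C-\beta\bar CS\bar C,\qquad
S:=\E_{\mu_\beta}\hess p-\beta\Cov_{\mu_\beta}(\nabla p).
\end{equation}
Note that $\|\beta\bar C\|\le1$ if $A\succcurlyeq I$.

\begin{lemma}[Mean field step]\label{lem:mf}
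For every admissible state and every $\beta>0$, it holds that $\frac12I\preccurlyeq H_\beta\preccurlyeq(\kappa+1)I$. Under Assumption~\ref{ass:rugged}, it also holds that $|e_\beta|\le96\kappa^2r^2\|C\|^{1/2}$.
\end{lemma}

\begin{proof}
The upper bound on $H_\beta$ is the Cram\'er--Rao inequality $C_\beta^{-1}\preccurlyeq\E_{\mu_\beta}\hess V$. Under Assumption~\ref{ass:convex}, the Brascamp--Lieb inequality \cite{BL} gives $H_\beta\succcurlyeq I$. Both bounds also appear in \cite[Section 3.1]{CHSV}.

Now let Assumption~\ref{ass:rugged} hold and take $A=I$. Fix $C$ and $\beta$, and write $\E_y$ and $S_y$ to indicate the dependence of $\mu_\beta$ on $y$. The measure with parameter $y$ is the tilt by $e^{y\cdot\theta}$ of the even measure with parameter $0$. Let $Z(a)=\E\,e^{-\beta p(a+\bar C^{1/2}\xi)}$ with $\xi\sim\normal(0,I)$, so that $Z(a)\le Z(0)$ by \eqref{eq:anderson}. Completing the square gives
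\begin{equation}\label{eq:subg}
\E_0\,e^{v\cdot\theta}=e^{v^\tp\bar Cv/2}\,\frac{Z(\bar Cv)}{Z(0)}\le e^{v^\tp\bar Cv/2}.
\end{equation}
Hence the covariance under $\E_0$ is at most $\bar C$, which means that $S_0\succcurlyeq0$. Since $p(\theta+a)-p(\theta)\le a\cdot\nabla p(\theta)+\frac\kappa2|a|^2$, we also have
\[
\E_0\,e^{-\beta a\cdot\nabla p}\le e^{\beta\kappa|a|^2/2}\,\frac{Z(a)}{Z(0)}\le e^{\beta\kappa|a|^2/2}.
\]
For a unit vector $v$, the variable $X=\sqrt\beta\,v\cdot\nabla p$ is therefore centered and sub-Gaussian under $\E_0$, with $\E_0X^2\le\kappa$ and $\E_0X^4\le16\kappa^2$.

We have $y^\tp\bar Cy\le y^\tp Cy\le r^2$ and $\E_0e^{y\cdot\theta}\ge1$. By \eqref{eq:subg}, the $\chi^2$ divergence of the tilt is at most $e^{2r^2}-1\le9r^2$, and so $|\E_yg-\E_0g|\le3r(\E_0g^2)^{1/2}$ for every $g$. Applying this to the three terms in
\[
v^\tp S_yv=\E_y[v^\tp\hess p\,v]-\E_yX^2+(\E_yX)^2
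\]
gives $\|S_y-S_0\|\le3\kappa r+12\kappa r+9\kappa r^2\le24\kappa r\le\frac12$. Consequently $C_\beta\preccurlyeq\bar C+\frac\beta2\bar C^2$, which implies $C_\beta^{-1}\succcurlyeq\bar P-\frac\beta2I=P+\frac\beta2I$.

Finally, the mean vanishes at $y=0$, and its Jacobian with respect to $y$ is the covariance. Thus
\[
m_\beta-C_\beta y=\beta\bar C\Bigl(\int_0^1(S_y-S_{ty})\,dt\Bigr)\bar Cy,
\]
and the integral has norm at most $48\kappa r$. We multiply by $C_\beta^{-1}$ and use $\|C_\beta^{-1}\bar C\|=\|I+(H_\beta-I)\beta\bar C\|\le2\kappa$ and $|\bar Cy|\le r\|C\|^{1/2}$. This gives the bound on $e_\beta$.
\end{proof}

\subsection{The Mean Field Temperature}
For an admissible state and $\xi\sim\normal(0,I)$, we define
\begin{gather*}
\varphi(\xi)=f(m+C^{1/2}\xi),\qquad s^2=|\E\nabla\varphi|^2+\|C\|_\F^2,\\
\Lambda(t)=\log\E\,e^{-t(\varphi-\E\varphi)}\ge0,\qquad Q(t)=\Lambda(2t)-2\Lambda(t).
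\end{gather*}
Then $e^{Q(t)}-1$ is the $\chi^2$ divergence of $\mu_t$ from $\normal(m,C)$, and the mean field version of \eqref{eq:ess} is $Q(\beta)=\log(1/\eta)$. Since $\|C^{1/2}\hess f\,C^{1/2}\|_\F\le(\kappa+1)\|C\|_\F$, the Gaussian Poincar\'e inequality gives the first two of the following bounds. The last one follows from $|\nabla f(\theta)|\le(\kappa+1)|\theta|$:
\begin{equation}\label{eq:s}
\operatorname{Var}\varphi\le\E|\nabla\varphi|^2\le Ks^2,\qquad\|C\|\le s\le K\bigl(\sqrt d+|m|_C\bigr)\|C\|.
\end{equation}

\begin{lemma}\label{lem:temp}
For every admissible state, $\Lambda(t)\le K(1+t^2s^2)$ for all $t\ge0$. The equation $Q(\bar\beta)=\log(1/\eta)$ has a unique solution, which satisfies $1/K\le\bar\beta s\le K$. Moreover, $\bar\beta Q'(t)\ge1/K$ for $t\in[\bar\beta/2,2\bar\beta]$.
\end{lemma}

\begin{proof}
\emph{Bound on $\Lambda$.} Under Assumption~\ref{ass:convex}, this is Lemma~\ref{lem:tail} with $a=0$.

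Under Assumption~\ref{ass:rugged}, we first note that \eqref{eq:anderson} also holds with $f$ in place of $p$. Indeed, the product of $\normal(a,C)$ and $e^{-t|\theta|^2/2}$ is a Gaussian measure whose covariance does not depend on $a$. At $a=0$ it is centered and its total mass is largest.

Given $t>0$, split $C=C'+C''$, where $C'$ is the spectral part corresponding to eigenvalues at most $1/(2\kappa t)$. Let $\psi(\xi)=f(C'^{1/2}\xi)$. Conditioning on the component with covariance $C''$ shows that $\E e^{-t\varphi}\le\E e^{-t\psi}$. The function $\psi$ is even and $\hess\psi\succcurlyeq-I/(2t)$, so Lemma~\ref{lem:tail} and the Poincar\'e inequality give $\log\E e^{-t(\psi-\E\psi)}\le Kt^2\|C\|_\F^2$. By Taylor's theorem and the evenness of $f$,
\[
\E\varphi-\E\psi\le\tfrac{\kappa+1}2\bigl(|m|^2+\tr C''\bigr)\le K(s+ts^2),
\]
because $|m|^2\le\|C\|$ and $\tr C''\le2\kappa t\|C\|_\F^2$. The bound on $\Lambda$ follows.

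\emph{Size of $\bar\beta$.} The function $\Lambda$ is strictly convex, so $Q$ increases strictly from $Q(0)=0$. In the variable $\xi$, let $u$ and $\Sigma$ be the mean and covariance of $\mu_t$. Lemma~\ref{lem:mf} gives $\Sigma\preccurlyeq(I+tC/2)^{-1}$. The relative entropy of $\mu_t$ with respect to $\normal(0,I)$ is at most $Q(t)$, and it is at least that of $\normal(u,\Sigma)$. Denoting by $c_i$ the eigenvalues of $C$, we obtain
\[
2Q(t)\ge|u|^2+\sum_{i=1}^dh(tc_i/2),\qquad h(x)=\log(1+x)-\frac x{1+x}\ge\frac{x^2}{2(1+x)^2}.
\]
Since $h$ tends to infinity, $\bar\beta$ exists. At $t=\bar\beta$ we get $|u|\le K$ and $\bar\beta\|C\|\le K$, and then $\bar\beta\|C\|_\F\le K$.

Integration by parts gives $u=-\bar\beta\,\E_{\mu_{\bar\beta}}\nabla\varphi$. The Cauchy--Schwarz and Poincar\'e inequalities, applied to $v\cdot\nabla\varphi$ for unit vectors $v$, give $|\E_{\mu_{\bar\beta}}\nabla\varphi-\E\nabla\varphi|\le K\|C\|$. Therefore $\bar\beta|\E\nabla\varphi|\le K$, and so $\bar\beta s\le K$. Conversely, Lemma~\ref{lem:tail} with $a=\kappa\|C\|$ gives $Q(t)\le\Lambda(2t)\le Kt^2s^2$ when $ts\le1/(4\kappa)$. Hence $\bar\beta s\ge1/K$.

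\emph{Slope.} Let $U=(\varphi-\E\varphi)/s$. The laws on $\R$ that satisfy $\E U^2\le K$ and $\log\E e^{-tU}\le K(1+t^2)$ for all $t\ge0$ form a weakly compact set. On this set, $\E e^{-tU}$ and $\E[Ue^{-tU}]$ are jointly continuous in the law and in $t>0$, by uniform integrability. The pairs consisting of such a law and of $b\in[1/K,K]$ with $\E e^{-2bU}=\eta^{-1}(\E e^{-bU})^2$ thus form a compact set, in which no law is a Dirac mass. On this set, the quantity $\bar\beta Q'(x\bar\beta)$ is a positive continuous function of the law of $U$, of $b=\bar\beta s$ and of $x\in[\frac12,2]$. Its minimum depends only on $\kappa$ and $\eta$.
\end{proof}

\subsection{One Iteration with Finitely Many Particles}
From now on, $q=2+\sqrt\ell$. With this choice, $e^{Kq}$, $J^{1/q}$ and $e^{3\ell/q}$ are all bounded by $W$. In particular, Markov's inequality gives $\|X\|\le W\|X\|_{L^q}$ outside an event of probability $e^{-3\ell}$.

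\begin{lemma}\label{lem:step}
Suppose that $J\ge Wd$. Consider one iteration from an admissible state $(m,C)$, with selected inverse temperature $\beta$ and resulting state $(m',C')$. Let
\[
\Delta=\Bigl(C^{1/2}(P'-P_\beta)C^{1/2},\ \ \frac{C^{1/2}(y'-y_\beta)}{1+r},\ \ C^{-1/2}(m'-m_\beta)\Bigr),
\]
and measure triples by the largest of the three norms. There is a random triple $D$ with $\E D=0$ and $\|D\|_{L^q}\le W\sqrt{d/J}$ such that, with probability at least $1-e^{-3\ell}$, the matrix $C'$ is invertible and
\[
|\beta/\bar\beta-1|\le W\sqrt{d/J},\qquad\|\Delta-D\|\le Wd/J.
\]
\end{lemma}

\begin{proof}
Let $\zeta=(1,\xi)\in\R^{d+1}$ and $\mathcal I=[\bar\beta/2,4\bar\beta]$. For $t\in\mathcal I$, define
\[
M(t)=\E\bigl[e^{-t(\varphi-\E\varphi)}\zeta\zeta^\tp\bigr].
\]
Let $\widehat M(t)$ be the corresponding average over the $J$ particles, and set $R=\widehat M-M$.

For $k\le2$ and $t\in\mathcal I$, the function $g=\bar\beta^k\partial_t^ke^{-t(\varphi-\E\varphi)}$ is bounded in absolute value by $K(1+e^{-5\bar\beta(\varphi-\E\varphi)})$. By Lemma~\ref{lem:temp}, $\|g\|_{L^p}\le e^{Kp}$ for all $p\ge1$. For unit vectors $v$, we have $\E(v\cdot\zeta)^2=1$ and $\E(v\cdot\zeta)^4\le3$, so $\|M\|+\bar\beta\|M'\|\le K$ on $\mathcal I$. By \eqref{eq:s}, the event $\{\varphi-\E\varphi>Ks\}$ has probability at most $1/12$ for suitable $K$, and it then contributes at most $\frac12$ to $\E(v\cdot\zeta)^2$. Restricting to its complement gives $M(t)\succcurlyeq I/K$ on $\mathcal I$.

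The matrices $X_j=g(\xi^{(j)})\zeta_j\zeta_j^\tp$ satisfy $\|\E X_j^2\|\le Kd$ and $\bigl\|\max_j\|X_j\|\bigr\|_{L^q}\le J^{1/q}e^{Kq}d$. Lemma~\ref{lem:matrix}(i) thus gives
\[
\bigl\|\bar\beta^k\partial_t^kR(t)\bigr\|_{L^q}\le W\sqrt{d/J},\qquad k\le2,\quad t\in\mathcal I.
\]
The supremum of a function on $\mathcal I$ is at most its average plus the integral of the norm of its derivative. Hence $\sup_{\mathcal I}(\|R\|+\bar\beta\|R'\|)$ also has $L^q$ norm at most $W\sqrt{d/J}$. With probability at least $1-e^{-3\ell}$, it is bounded by a number $\vartheta=W\sqrt{d/J}$, which is small by hypothesis. We work on this event.

Equation \eqref{eq:ess} reads $\log\widehat M_{00}(2\beta)-2\log\widehat M_{00}(\beta)=\log(1/\eta)$. Since $M_{00}=e^\Lambda\ge1$, its left-hand side differs from $Q$ by at most $K\vartheta$ on $[\bar\beta/2,2\bar\beta]$. By the slope bound in Lemma~\ref{lem:temp}, it has a solution, and $|\beta-\bar\beta|\le K\vartheta\bar\beta$.

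Any positive definite $(d+1)\times(d+1)$ matrix can be written as
\[
M=M_{00}\begin{pmatrix}1&u^\tp\\u&\Sigma+uu^\tp\end{pmatrix},\qquad\text{and then}\qquad
M_{00}M^{-1}=\begin{pmatrix}1+u^\tp\Sigma^{-1}u&-u^\tp\Sigma^{-1}\\-\Sigma^{-1}u&\Sigma^{-1}\end{pmatrix}.
\]
With $z=C^{-1/2}m$, so that $|z|\le r$, define
\[
\Gamma(M)=\Bigl(\Sigma^{-1},\ \frac{\Sigma^{-1}(z+u)}{1+r},\ u\Bigr).
\]
The two formulas show that the first and second derivatives of $\Gamma$, with respect to the operator norm, are bounded by $K$ on sets of the form $\{I/K\preccurlyeq M\preccurlyeq KI\}$.

By construction, $\Delta=\Gamma(\widehat M(\beta))-\Gamma(M(\beta))$. We define $D=\Gamma'(M(\bar\beta))[R(\bar\beta)]$ on the whole probability space. It is centered, because $\bar\beta$ is deterministic, and it has the stated $L^q$ norm. Taylor's theorem gives
\[
\|\Delta-D\|\le K\|R(\beta)\|^2+K\|M(\beta)-M(\bar\beta)\|\,\|R(\beta)\|+K\|R(\beta)-R(\bar\beta)\|\le K\vartheta^2.\qedhere
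\]
\end{proof}

\subsection{Accumulation of Errors}
We group the iterations into \emph{epochs}. Let $n_0=0$ and
\[
\lambda_i=\frac1{\|C_{n_i}\|},\qquad\chi_i=\cond(C_{n_i}),\qquad
n_{i+1}=\min\Bigl\{n>n_i:\sum_{k=n_i}^{n-1}\beta_k\ge\lambda_i\Bigr\}.
\]
We denote by $H_k$, $e_k$ and $m_k^+$ the values of $H_\beta$, $e_\beta$ and $m_\beta$ at the state $(m_k,C_k)$ and at $\beta=\beta_k$, and by $\bar\beta_k$ the value of $\bar\beta$ at this state.

\begin{proposition}\label{prop:epoch}
Let $\omega\in(0,\frac1{10}]$ and suppose that $J\ge W\omega^{-2}d(\sqrt d+r)$. With probability at least $1-\delta$, the following holds for every $n\le N$ such that the states at times $0,\dots,n-1$ are admissible. If $a=n_i<n\le n_{i+1}$ and the sums run over $a\le k<n$, then $C_n$ is invertible and
\begin{gather}
n-a\le K(\sqrt d+r),\qquad\sum\beta_k\le K\lambda_i,\qquad|\beta_{n-1}/\bar\beta_{n-1}-1|\le\omega,\label{eq:E0}\\
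\Bigl\|C_a^{1/2}\Bigl(P_n-P_a-\sum\beta_kH_k\Bigr)C_a^{1/2}\Bigr\|\le\omega,\label{eq:E1}\\
\Bigl|C_a^{1/2}\Bigl(y_n-y_a-\sum\beta_ke_k\Bigr)\Bigr|\le\omega(1+r),\label{eq:E2}\\
\Bigl|C_a^{-1/2}\Bigl(m_n-m_a-\sum(m_k^+-m_k)\Bigr)\Bigr|\le\omega.\label{eq:E3}
\end{gather}
\end{proposition}

\begin{proof}
Let $T=\lceil K(\sqrt d+r)\rceil$, with $K$ specified below. When the state at time $k$ is admissible, let $\Delta_k$ and $D_k=(D_k^1,D_k^2,D_k^3)$ be given by Lemma~\ref{lem:step}, applied conditionally on the past.

Fix a deterministic time $a<N$. Call $k\ge a$ \emph{regular} if the states at times $a$ and $k$ are admissible and $\frac12P_a\preccurlyeq P_k\preccurlyeq(\kappa+3)P_a$. This property is determined before the particles of iteration $k$ are drawn. For regular $k$, the matrix $G_k=C_a^{1/2}C_k^{-1/2}$ and its inverse have norm at most $K$. The sums over regular $k\in[a,n)$ of
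\[
G_kD_k^1G_k^\tp,\qquad G_kD_k^2,\qquad G_k^{-\tp}D_k^3
\]
are martingales in $n$. By Lemma~\ref{lem:matrix}(ii), their $L^q$ norms are at most $W\sqrt{Td/J}$ for $n-a\le T$.

We take a union bound over $a$ and $n$, and over the exceptional events of Lemma~\ref{lem:step}. Outside an event of probability $4N^2e^{-3\ell}\le\delta$, all these sums are bounded by $W\sqrt{Td/J}\le\omega/2$, and the conclusion of Lemma~\ref{lem:step} holds at every admissible time $k<N$. Replacing $D_k$ by $\Delta_k$ changes the sums by at most $WTd/J\le\omega/2$. If all $k\in[a,n)$ are regular and $n-a\le T$, the resulting sums telescope and give \eqref{eq:E1}--\eqref{eq:E3}.

It remains to check these two conditions within an epoch, which we do by induction. Let $a=n_i\le k<n_{i+1}$, and suppose that the state at time $k$ is admissible and that \eqref{eq:E1} holds at time $k$. We have $\beta_a+\dots+\beta_{k-1}<\lambda_i$ and $\lambda_iI\preccurlyeq P_a$, so Lemma~\ref{lem:mf} shows that $k$ is regular. Lemma~\ref{lem:temp} and \eqref{eq:s} then give
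\[
\frac{\lambda_i}{K(\sqrt d+r)}\le\beta_k\le K\lambda_i.
\]
Using this constant in the definition of $T$, we see that the epoch ends after at most $T$ iterations, and that \eqref{eq:E0} holds.
\end{proof}

We record some consequences of \eqref{eq:E0}, \eqref{eq:E1} and Lemma~\ref{lem:mf}. For $n_i\le n\le n_{i+1}$, and for each completed epoch,
\begin{equation}\label{eq:growth}
(1-\omega)P_{n_i}\preccurlyeq P_n\preccurlyeq KP_{n_i},\qquad\tfrac54\lambda_i\le\lambda_{i+1}\le K\lambda_i.
\end{equation}
Moreover, $\|P_{n_{i+1}}\|\le(1+\omega)\chi_i\lambda_i+K\lambda_i$, so that $\chi_{i+1}\le0.9\chi_i+K$. Therefore
\begin{equation}\label{eq:chi}
\chi_i\le0.9^{\,i}\chi_0+K.
\end{equation}
In the next two proofs we work on the event of Proposition~\ref{prop:epoch}. We assume that the states before time $n$ are admissible and show that the state at time $n$ is admissible. By induction, all the estimates then hold up to time $N$.

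\subsection{Proof of Theorem~\ref{thm:rugged}}
Let $L=\log(e\chi_0)$. For $i\le j$, \eqref{eq:growth} gives
\[
P_{n_j}\succcurlyeq\gamma_{ij}P_{n_i},\qquad\gamma_{ij}=\max\bigl\{(1-\omega)^{j-i},\ (5/4)^{j-i}/\chi_i\bigr\}.
\]
By \eqref{eq:chi}, the second term is at least $(5/4)^{(j-i)/2}$ once $j-i\ge KL$. If $\omega\le1/(KL)$ for a large enough $K$, the first term is at least $\frac12$ for smaller values of $j-i$. Consequently $\gamma_{ij}\ge\frac12$ and $\sum_{i\le j}\gamma_{ij}^{-1/2}\le KL$.

Let $n_j<n\le n_{j+1}$. By Lemma~\ref{lem:mf}, \eqref{eq:E0} and \eqref{eq:growth}, the sum of $\beta_k|e_k|$ over epoch $i$ is at most $Kr^2\lambda_i^{1/2}$. We add up \eqref{eq:E2} over the epochs $i\le j$ and multiply by $C_{n_j}^{1/2}$. This gives
\begin{align*}
|m_n|_{C_n}=|C_n^{1/2}y_n|&\le\sqrt2\,\Bigl(\gamma_{0j}^{-1/2}|m_0|_{C_0}+Kr^2\sum_{i\le j}(\lambda_i/\lambda_j)^{1/2}+2\omega\sum_{i\le j}\gamma_{ij}^{-1/2}\Bigr)\\
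&\le2|m_0|_{C_0}+K_1(r^2+\omega L),
\end{align*}
where $K_1$ depends only on $\kappa$ and $\eta$.

We choose $r=\min\{1/(48\kappa),1/(4K_1)\}$, and then $\omega=1/(KL)$ with $K$ so large that $K_1\omega L\le r/4$. If $|m_0|_{C_0}\le r/4$, the right-hand side is at most $r$, and the induction closes. With these choices, the hypothesis of Proposition~\ref{prop:epoch} follows from \eqref{eq:J}.

Each epoch lasts at most $K\sqrt d$ iterations, so the bounds on $\|C_n\|$ and $\cond(C_n)$ follow from \eqref{eq:growth} and \eqref{eq:chi}. Finally, $f(m_n)\le\frac{\kappa+1}2|m_n|^2\le K\|C_n\|$. \qed

\subsection{Proof of Theorem~\ref{thm:convex}}
We take $r=\Theta^{K_2}\sqrt d$ and $\omega=\tau\sqrt d/(1+r)\le\tau$, where $K_2$ is fixed in Step 3. None of the constants below depends on $K_2$. The hypothesis of Proposition~\ref{prop:epoch} then follows from the assumption on $J$. Note that $\Theta\ge1/\tau\ge2$, and set
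\[
\sigma_n^2=|m_n|^2+d\|C_n\|.
\]

\emph{Step 1: the ensemble approaches the minimizer.} Within epoch $i$, let $x_n=m_{n_i}+\sum_{k=n_i}^{n-1}(m_k^+-m_k)$. By \eqref{eq:E3}, $|x_n-m_n|\le\lambda_i^{-1/2}$. Let $\mu$ be the weighted measure at iteration $k$. Identity \eqref{eq:ibp} with $A=0$ gives
\[
x_{k+1}-x_k=-\beta_kC_k\,\E_\mu\nabla f.
\]
The mean $m_k^+$ of $\mu$ is within $\lambda_i^{-1/2}$ of $x_{k+1}$, and its covariance is at most $C_k$. Hence $g=\nabla f(x_{k+1})$ satisfies $|\E_\mu\nabla f-g|^2\le Kd/\lambda_i$. By convexity and Young's inequality,
\[
f(x_{k+1})\le f(x_k)+g\cdot(x_{k+1}-x_k)\le f(x_k)-\tfrac12\beta_k\,g^\tp C_kg+K\beta_kd/\lambda_i^2.
\]
Strong convexity gives $|g|^2\ge2f(x_{k+1})$, and \eqref{eq:growth} gives $C_k\succcurlyeq I/(K\chi_i\lambda_i)$. Thus
\[
\Bigl(1+\frac{\beta_k}{K\chi_i\lambda_i}\Bigr)f(x_{k+1})\le f(x_k)+\frac{K\beta_kd}{\lambda_i^2}.
\]
We iterate this inequality and use that $\sqrt f$ is Lipschitz with constant $\sqrt{\kappa/2}$. With $F_i=\sqrt{f(m_{n_i})}$, we obtain $\sqrt{f(m_n)}\le F_i+K\sqrt{d/\lambda_i}$ throughout the epoch, and
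\[
F_{i+1}\le\Bigl(1+\frac1{K\chi_i}\Bigr)^{-1/2}F_i+K\sqrt{d/\lambda_i}.
\]
Here $F_0^2\le K\Theta d/\lambda_0$, the $\lambda_i$ grow geometrically, and $\chi_i\le K$ for $i\ge K\log\Theta$. It follows that, in epoch $i$,
\[
\sigma_n^2\le K\Theta\min\{1,\Theta^Ke^{-i/K}\}\,d/\lambda_0.
\]
Since $d/\lambda_0\le\Theta\rho^2$, there is an integer $i_1\le K\log\Theta$ such that $\sigma_n\le\tau\rho$ and $\chi_i\le K$ in all epochs $i\ge i_1$. In the epochs $i\le i_1$, \eqref{eq:growth} and \eqref{eq:chi} give
\begin{equation}\label{eq:transient}
|m_n|_{C_n}^2\le\|P_n\|\sigma_n^2\le K^{i+1}\Theta^2d\le\Theta^Kd.
\end{equation}

\emph{Step 2: local estimates.} We claim that, for $k\ge n_{i_1}$,
\begin{equation}\label{eq:local}
\|H_k-H_*\|\le K\tau,\qquad|e_k|\le K\tau\sigma_k.
\end{equation}
We use \eqref{eq:ibp} with $A=H_*$. Then
\begin{equation}\label{eq:p}
\|\hess p(\theta)\|\le\tau+\kappa\mathbf 1_{|\theta|>\rho},\qquad|\nabla p(\theta)|\le\tau|\theta|+\kappa|\theta|^2/\rho.
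\end{equation}
Since $\beta_k\le2\bar\beta_k$, Lemma~\ref{lem:temp} shows that the density of $\mu$ with respect to $\normal(m_k,C_k)$ has $L^2$ norm at most $K$. Therefore $\E_\mu|\theta|^2\le K\sigma_k^2\le K\tau^2\rho^2$. By \eqref{eq:p}, $\E_\mu\|\hess p\|^2\le K\tau^2$ and $\E_\mu|\nabla p|\le K\tau\sigma_k$.

By the Brascamp--Lieb inequality, $\mu$ satisfies a Poincar\'e inequality with constant $\|C_k\|$, and $\beta_k\|C_k\|\le K$. Hence $\|S\|\le K\tau$. The claim follows because \eqref{eq:ibp} gives
\[
H_k-H_*=S(I-\beta_k\bar CS)^{-1},\qquad e_k=(H_k-H_*)m_k^+-\E_\mu\nabla p.
\]

\emph{Step 3: the standardized mean contracts.} Let $i\ge i_1$ and $Y_i=|y_{n_i}|/\sqrt{\lambda_i}$. In epoch $i$ we have $\sigma_k\le K\bigl(|y_k|/\lambda_i+\sqrt{d/\lambda_i}\bigr)$. By \eqref{eq:E0}, \eqref{eq:E2}, \eqref{eq:local} and the bound $\chi_i\le K$,
\[
|y_n|\le|y_{n_i}|+K\tau\max_{n_i\le k<n}|y_k|+K\tau\sqrt{d\lambda_i}.
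\]
As $\tau$ is small, this gives $|y_n|\le(1+K\tau)|y_{n_i}|+K\tau\sqrt{d\lambda_i}$. Using \eqref{eq:growth}, we deduce that
\[
|m_n|_{C_n}\le K\bigl(Y_i+\tau\sqrt d\bigr),\qquad Y_{i+1}\le0.95\,Y_i+K\tau\sqrt d.
\]
By \eqref{eq:transient}, $Y_{i_1}\le\Theta^K\sqrt d$. Hence $|m_n|_{C_n}\le\Theta^K\sqrt d$ at all times, and we fix $K_2$ to be this constant. The induction on admissibility closes. Moreover, $|m_n|_{C_n}\le K\tau\sqrt d$ in all epochs $i\ge i_2:=i_1+\lceil K\log\Theta\rceil$. By \eqref{eq:E0}, $n_{i_2}\le\Theta^K\sqrt d$ for a larger constant $K$.

\emph{Step 4: the covariance.} Let $n$ lie in epoch $i\ge i_2$. We have $t_n\ge\lambda_{i-1}\ge\lambda_i/K$ and $\|P_{n_{i_1}}\|+t_{n_{i_1}}\le K\lambda_{i_1}$. Enlarging $i_2$ if necessary, we also have $\lambda_{i_1}\le\tau\lambda_i$. Summing \eqref{eq:E1} over the epochs $i_1,\dots,i$ and using \eqref{eq:local}, we obtain
\[
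\|P_n-t_nH_*\|\le K\lambda_{i_1}+K\tau t_n+K\omega\sum_{j\le i}\lambda_j\le K\tau t_n.
\]

\emph{Step 5: the temperature.} Fix such an $n$ and write $t=t_n$. By \eqref{eq:s} and the previous steps, $s$ is comparable to $\sqrt d/t$, so both $\bar\beta_n/t$ and $b_d$ are comparable to $d^{-1/2}$. We compare $\varphi$ with $\varphi_0(\xi)=|\xi|^2/(2t)$. With $\theta=m_n+C_n^{1/2}\xi$,
\[
\nabla\varphi-\nabla\varphi_0=\bigl(C_n^{1/2}H_*C_n^{1/2}-t^{-1}I\bigr)\xi+C_n^{1/2}H_*m_n+C_n^{1/2}\nabla p(\theta).
\]
By Step 4, Step 3 and \eqref{eq:p} respectively, each term has $L^2$ norm at most $K\tau\sqrt d/t$. The Poincar\'e inequality gives the same bound for the standard deviation of $\varphi-\varphi_0$.

Let $Q_0$ be the analogue of $Q$ for $\varphi_0$. We combine the inequality $|e^{-x}-e^{-x'}|\le|x-x'|(e^{-x}+e^{-x'})$ with the Cauchy--Schwarz inequality and Lemmas~\ref{lem:temp} and~\ref{lem:tail}. This yields $|Q(\bar\beta_n)-Q_0(\bar\beta_n)|\le K\tau$. Now
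\[
Q_0(bt)=d\log(1+b)-\frac d2\log(1+2b),\qquad b\,\frac{\partial}{\partial b}Q_0(bt)=\frac{db^2}{(1+b)(1+2b)}.
\]
The last quantity is at least $1/K$ for $b$ between $\bar\beta_n/t$ and $b_d$, and $Q_0(b_dt)=\log(1/\eta)=Q(\bar\beta_n)$. Hence $|\bar\beta_n/t-b_d|\le K\tau b_d$. We conclude using \eqref{eq:E0} and $t_{n+1}/t_n=1+\beta_n/t_n$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:prooflower}
In this subsection $K$ depends only on $\eta$. Let $\mathcal W$ be the set of weights allowed in the theorem. For independent standard Gaussian vectors $\xi_1,\dots,\xi_J$ in $\R^k$ and $w\in\mathcal W$, let
\[
u=\sum_jw_j\xi_j,\qquad S(w)=\sum_jw_j\xi_j\xi_j^\tp,\qquad\Sigma(w)=S(w)-uu^\tp.
\]
Let $S_0$ be the value of $S$ for uniform weights.

\begin{lemma}\label{lem:det}
There are nonnegative random variables $A$ and $A'$, depending only on the $\xi_j$, such that the following holds simultaneously for all $w\in\mathcal W$.
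\begin{itemize}
\item[(i)] If $k<J$, then $\log\det\Sigma(w)\le\log\det S_0+A$, where $\E A\le\sqrt{2k/\eta}$ and $\E\det S_0\le e^{-k(k-1)/(2J)}$.
\item[(ii)] If $J\ge K$ and $2\le k\le(J/\log J)^{2/3}$, then $\log\det\Sigma(w)\ge-A'$, where $\E A'\le K\sqrt k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $h_j=\xi_j^\tp S_0^{-1}\xi_j$. By the concavity of $\log\det$ and the Cauchy--Schwarz inequality,
\[
\log\det\Sigma(w)-\log\det S_0\le\sum_jw_j(h_j-k)\le\Bigl(\frac1{\eta J}\sum_j(h_j-k)^2\Bigr)^{1/2}=:A.
\]
The variable $h_j/J$ is a diagonal entry of a uniformly distributed projection of rank $k$ in $\R^J$, so it has the law $\mathrm{Beta}(\frac k2,\frac{J-k}2)$. Thus $h_j$ has mean $k$ and variance $2k(J-k)/(J+2)\le2k$. Finally, $\det(JS_0)$ is distributed as a product of independent $\chi^2$ variables with $J,\dots,J-k+1$ degrees of freedom, which gives $\E\det S_0=\prod_{i=0}^{k-1}(1-i/J)$.

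(ii) Let $x_*=\inf_w\lambda_{\min}(\Sigma(w))$. Since $\log x\ge(x-1)-(x-1)^2/x$,
\begin{equation}\label{eq:logdet}
\log\det\Sigma(w)\ge\tr(\Sigma(w)-I)-\|\Sigma(w)-I\|_\F^2/x_*.
\end{equation}
The indices with $w_j\ge1/(2J)$ carry at least half of the weight. By the Cauchy--Schwarz inequality, there are at least $\nu=\lceil\eta J/4\rceil$ of them. Hence $2J\,\Sigma(w)$ dominates the centered scatter matrix of some $\nu$ of the vectors $\xi_j$. For a fixed set of indices, this matrix has the law of $GG^\tp$, where $G$ is a $k\times(\nu-1)$ standard Gaussian matrix. For large $J$ we have $k\le\nu/2$, so Lemma~\ref{lem:matrix}(iii) and a union bound give
\[
\Prob\bigl(1/x_*>Kt^2\bigr)\le2^Jt^{-\eta J/8},\qquad t\ge1.
\]
Therefore $\E\,x_*^{-2}\le K$.

Next, $\sup_w|u|^2\le\|S_0\|/\eta$, and this has $L^4$ norm at most $K$ because $k\le J$. As in (i), $\E\sup_w|\tr S(w)-k|\le\sqrt{2k/\eta}$. Regard $V_j=\xi_j\xi_j^\tp-I$ as a vector in $\R^{k^2}$. Then
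\[
\sup_w\|S(w)-I\|_\F^2\le\frac1{\eta J}\Bigl\|\sum_jV_jV_j^\tp\Bigr\|.
\]
Standard Gaussian moment bounds give $\|\E V_1V_1^\tp\|=2$, $\|\E|V_1|^2V_1V_1^\tp\|\le Kk^2$ and $\|\max_j|V_j|^2\|_{L^2}\le K(k+\log J)^2$. By Lemma~\ref{lem:matrix}(i) with $q=2$, the right-hand side has $L^2$ norm at most $K(1+k^2\log J/J)\le K\sqrt k$. We insert these bounds into \eqref{eq:logdet} and apply the Cauchy--Schwarz inequality to the last term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k$ be as in the statement, and let $\widetilde C_n$ be the compression of $C_n$ to the span of the $k$ leading eigenvectors of $C_0$. Given the past, the projections of the particles onto this subspace are independent Gaussian vectors with covariance $\widetilde C_n$. Therefore $\det\widetilde C_{n+1}=\det\widetilde C_n\,\det\Sigma(w)$, where $\Sigma(w)$ is formed from fresh standard Gaussian vectors in $\R^k$. By Lemma~\ref{lem:det}(ii) and Markov's inequality, with probability at least $1-\delta/3$,
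\[
\|C_n\|\ge(\det\widetilde C_n)^{1/k}\ge(\det C_0)^{1/d}\exp\Bigl(-\frac{Kn}{\delta\sqrt k}\Bigr).
\]
This proves (i).

If $J\le d$, then $C_n$ is singular and (ii) holds. Otherwise we apply Lemma~\ref{lem:det}(i) in dimension $d$ at each iteration. We use Markov's inequality for the product of the independent variables $\det S_0$, and for the sum of the variables $A$. With probability at least $1-2\delta/3$,
\[
\lambda_{\min}(C_n)\le(\det C_n)^{1/d}\le(\det C_0)^{1/d}\exp\Bigl(-\frac{n(d-1)}{2J}+\frac{Kn}{\delta\sqrt d}\Bigr).
\]
Combining the two estimates gives
\[
\frac1n\log\cond(C_n)\ge\frac{d-1}{2J}-\frac K{\delta\sqrt k}.
\]
We have $J/(d\sqrt k)\le\max\{Jd^{-3/2},\,2(J^2d^{-3}\log J)^{1/3}\}$. If the constant in the hypothesis of (ii) is large enough, then $d\ge4$ and the last term above is at most $d/(8J)$. The result follows.
\end{proof}

\appendix
\section{Auxiliary Technical Results}\label{sec:aux}
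For convex functions, the next lemma is a known consequence of the transportation inequality; see \cite{BG}. We include the short proof in the semiconvex case.

\begin{lemma}\label{lem:tail}
Let $\varphi\in C^2(\R^d)$ have bounded Hessian, with $\hess\varphi\succcurlyeq-aI$ for some $a\ge0$, and let $\xi\sim\normal(0,I)$. If $t\ge0$ and $ta\le\frac12$, then
\[
\log\E\,e^{-t(\varphi(\xi)-\E\varphi(\xi))}\le t^2\,\E|\nabla\varphi(\xi)|^2.
\]
\end{lemma}

\begin{proof}
Let $\mu$ have finite relative entropy $h$ with respect to $\normal(0,I)$. Talagrand's inequality \cite{Tal} provides a coupling of $\xi$ with $\xi'\sim\mu$ such that $\E|\xi-\xi'|^2\le2h$. Since $\varphi(\xi)-\varphi(\xi')\le|\nabla\varphi(\xi)||\xi-\xi'|+\frac a2|\xi-\xi'|^2$, we obtain
\[
t\bigl(\E\varphi(\xi)-\E\varphi(\xi')\bigr)-h\le t\|\nabla\varphi\|_{L^2}\sqrt{2h}-\frac h2\le t^2\|\nabla\varphi\|_{L^2}^2.
\]
By the Gibbs variational principle, the supremum of the left-hand side over $\mu$ is the quantity to be bounded.
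\end{proof}

The following inequalities are quoted from the literature. Part (i) is \cite[Theorem A.1]{CGT}, after symmetrization. Part (ii) is the martingale inequality for Schatten norms \cite{RX,HNTW}, combined with the comparison between the Schatten and operator norms. Part (iii) is \cite[Proposition 10.4]{HMT}.

\begin{lemma}\label{lem:matrix}
Let $q\ge2$.
\begin{itemize}
\item[(i)] For independent symmetric $p\times p$ random matrices $X_j$, and a universal constant $c$,
\[
\Bigl\|\sum_j(X_j-\E X_j)\Bigr\|_{L^q}\le c\sqrt{q+\log p}\,\Bigl\|\sum_j\E X_j^2\Bigr\|^{1/2}+c(q+\log p)\Bigl\|\max_j\|X_j\|\Bigr\|_{L^q}.
\]
\item[(ii)] For martingale differences $D_k$ with values in matrices having $d$ rows,
\[
\Bigl\|\sum_kD_k\Bigr\|_{L^q}^2\le(q-1)\,d^{2/q}\sum_k\|D_k\|_{L^q}^2.
\]
\item[(iii)] If $G$ is a $k\times(k+p)$ standard Gaussian matrix with $k\ge2$ and $p\ge4$, then for all $t\ge1$,
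\[
\Prob\Bigl(\lambda_{\min}(GG^\tp)\le\frac{(p+1)^2}{e^2(k+p)t^2}\Bigr)\le t^{-(p+1)}.
\]
\end{itemize}
\end{lemma}

\end{document}
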